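# The initial growth of sidebranches on the curved ridge of a dendrite fin

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the amplification of noise along the fins of a three-dimensional dendrite, taking into account the curvature of the ridge on which sidebranches form. The ridge radius and the sidebranch spacing both grow as $z^{1/5}$ with distance $z$ from the tip, so the flat-interface growth rate used in the standard theory does not become exact far from the tip. We derive a corrected rate for an arbitrary slender shape. For fully developed fins, the Brener–Temkin exponent is multiplied by $1-0.75\delta$ for growth from a pure melt and by $1-0.99\delta$ for growth from solution, where $\delta\approx0.25$–$0.4$ is set by the stability constant of the ridge. The spacing increases. We also find an inequality between amplitude and spacing that contains no material constants. Published data for ammonium chloride exceed this bound, so no adjustment of those constants in the far-field theory can fit both quantities.

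## 1. Introduction

Most sidebranches on freely growing dendrites are thought to start as microscopic fluctuations, which are amplified as the tip moves away from them [1, 2]. Langer calculated this amplification for a paraboloid [3]. Brener and Temkin treated the finned shape of a cubic crystal and found an amplitude that grows as the exponential of $z^{2/5}$ [4]. Karma and Rappel gave the result for a general contour and tested it in two dimensions [5], and González-Cinca *et al.* carried it over to solution growth [6].

Experiments on xenon agree with this theory [7, 8]. For ammonium chloride, Dougherty [9] found an initial spacing of $5.05$ tip radii, compared with a predicted $6.1\pm0.3$. The measured amplitude could be fit only after multiplying the predicted exponent by $s=1.72\pm0.03$. The cause of these differences was left open.

The exponent used in these comparisons comes from the Mullins–Sekerka growth rate of a flat interface [10]. Sidebranches, however, grow on a ridge whose radius is smaller than their spacing.

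In this paper, we obtain the growth rate on such a ridge, and from it the amplitude, spacing and transverse profile of the early sidebranches. The main results are Eq. (16) for a general shape and Eqs. (20) and (21) for fully developed fins. Because the correction enters the coefficient of $z^{2/5}$, it changes the amplitude by an exponentially large factor. The calculation is asymptotic, and carries the approximation of Ref. [4] one order further under assumptions listed in Section 3. It narrows down the origin of the large measured value of $s$, but does not reproduce that value.

## 2. Theory

We measure lengths in units of the tip radius $\rho$ and times in units of $\rho/v$, where $v$ is the tip speed. The stability constant is $\sigma^*=2d_0D/(v\rho^2)$, with $d_0$ the capillary length and $D$ the diffusion constant. In these units, the distance $z$ behind the tip is also the age of a cross section. A dot denotes $d/dz$.

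### 2.1. Fin Shape

Let $w(z)$ be the distance from the axis to the ridge of a fin, $u=\dot w$ the speed of the ridge, and $R=1/\kappa$ its radius of curvature in the cross section.

Far from the tip, each cross section evolves as a two-dimensional crystal fed by a constant flux. Each ridge is then a two-dimensional needle tip with its own stability constant $\sigma_2^*=\sigma^*/(uR^2)$. This gives [11, 12]

$$
w\propto z^{3/5},\qquad u\propto z^{-2/5},\qquad R\propto z^{1/5}. \tag{1}
$$

For weak anisotropy, $\sigma_2^*$ is comparable to $\sigma^*$ [11, 13].

### 2.2. Sidebranches

A ripple of wavenumber $k$ on a flat interface moving at speed $u$ grows at the rate [10]

$$
\Omega_0=uk-\sigma k^3,\qquad \sigma=\tfrac12(1+\nu)\,g\,\sigma^*. \tag{2}
$$

Here $0\le\nu\le1$ is the ratio of the transport coefficients in the solid and the liquid, and $g$ is the surface stiffness at the ridge relative to its mean. For cubic anisotropy of strength $\epsilon$, $g=1-15\epsilon$.

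Integrating Eq. (2) gives the logarithmic gain $kw-\sigma k^3z$. Its maximum $G_0$ occurs at $k=k_0$, where

$$
k_0=\left(\frac{w}{3\sigma z}\right)^{1/2},\qquad G_0=\frac23k_0w=\frac23\left(\frac{w^3}{3\sigma z}\right)^{1/2}. \tag{3}
$$

The standard amplitude $A\sim e^{G_{\rm BT}}$ and spacing $\lambda_{\rm BT}$ [4, 5] are given by Eq. (3) with $\sigma=\sigma^*$, which corresponds to $\nu=g=1$. The same form is used for solutions in Refs. [6, 9]. A salt crystal has $\nu=0$, however, and this halves $\sigma$. That factor of two is familiar from tip selection [14].

Equations (1) and (3) show that $k_0R$ is independent of $z$, so the ridge never looks flatter to the sidebranches as they develop. We characterize the ridge by

$$
\delta=\left(\frac{3\sigma}{uR^2}\right)^{1/2}=\left[\tfrac32(1+\nu)g\,\sigma_2^*\right]^{1/2},\qquad k_0R=\frac{\sqrt{5/3}}{\delta}. \tag{4}
$$

With $\sigma_2^*=\sigma^*$ and $g=1$, $k_0R$ is about 5 for xenon ($\sigma^*=0.02$) and about 3 for ammonium chloride ($\sigma^*=0.10$).

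The stretching of disturbances on a curved front was described by Zel'dovich *et al.* [15]. Brener and Temkin also studied long waves on the edge of a plate growing in a channel [16]. We are not aware of an earlier calculation of the effect of ridge curvature on the sidebranching exponent.

## 3. Model and Methods

At small Péclet number, the scaled diffusion field $c$ is harmonic in both the liquid ($l$) and the solid ($s$). On the interface,

$$
V=\partial_nc_l-\nu\,\partial_nc_s,\qquad c=\tfrac12\sigma^*\mathcal K, \tag{5}
$$

where $V$ is the normal velocity and $\mathcal K$ is the curvature weighted by stiffness. We consider linear disturbances, take $z$ large, and then expand in $\delta$.

The calculation rests on three assumptions, which also underlie Eq. (3).

1. The dendrite is slender, so it can be treated locally as a cylinder with an evolving cross section. For Eq. (1), corrections of relative order $u$ add only a bounded amount to the gain, since $k_0\int u^2dz$ and $k_0^3\int u\,dz$ are bounded.
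2. The noise spectrum delivered by the tip region varies no faster than a power of $k$. It then affects only the prefactor of the amplitude.
3. The amplitude is carried by the least damped disturbance that stays on the ridge, and the growth rate of that disturbance is $O(uk)$ at long wavelengths. Oblique waves can grow faster for a while, but they are stretched and swept off the ridge in a time of order $R/u\ll z$.

### 3.1. Ridge Equation

Let $y$ be arclength around the cross section, measured from the ridge, and let $\zeta$ be the axial coordinate in the frame of the crystal. Displace the interface along its normal by $h(y,z)e^{ik\zeta}$.

For each phase, the second condition in Eq. (5) gives the field perturbation at the interface as $\tfrac12\sigma^*\mathcal K_1-h\,\partial_nc$, where $\mathcal K_1$ is the change in $\mathcal K$. Laplace's equation gives $\partial_n^2c=-\kappa\,\partial_nc-\partial_y^2c$ for the unperturbed field. The first condition then becomes

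$$
\begin{aligned}
\frac{Dh}{Dz}={}&\Lambda_+\!\left[h\,\partial_nc_l-\tfrac12\sigma^*\mathcal K_1\right]+\nu\Lambda_-\!\left[h\,\partial_nc_s-\tfrac12\sigma^*\mathcal K_1\right]\\
&-\kappa Vh-(1-\nu)\,\partial_y(h\,\partial_yc).
\end{aligned}\tag{6}
$$

Here $D/Dz$ follows the normal motion. The operators $\Lambda_+$ and $\Lambda_-$ convert a boundary value into the normal gradient with which its harmonic extension decays into the liquid and the solid, respectively.

We take $kR\gg1$, $\sigma k^2\sim u$ and $y^2\sim R/k$. The leading rate is of order $uk$. We keep all corrections of order $u\kappa$, and drop terms smaller by a further factor $1/(kR)$. Four ingredients are needed.

First, Laplace's equation in normal coordinates gives $\Lambda_\pm^2\mp\kappa\Lambda_\pm\mp\partial_n\Lambda_\pm=k^2-\partial_y^2$. Hence

$$
\Lambda_\pm=k-\frac{\partial_y^2}{2k}\pm\frac\kappa2+O(\kappa^2/k). \tag{7}
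$$

Second, $\mathcal K_1=g(k^2-\partial_y^2)h+O(\kappa^2h)$. The variation of stiffness across the ridge is considered in Section 4.3.

Third, $\partial_nc_s$ and $\partial_yc$ arise only from capillarity and are $O(\sigma\kappa^2)$. Their contributions to the rate are at most $O(\sigma\kappa^2k)$, which is negligible. We may therefore set $\partial_nc_l=V$.

Fourth, a curve moving along its normal obeys $D\kappa/Dz=-V_{yy}-\kappa^2V$, and its arclength stretches at the rate $\kappa V$. Near the ridge,

$$
V=u-\tfrac12(\dot\kappa+\kappa^2u)y^2,\qquad \frac{D}{Dz}=\partial_z+\kappa u\,y\,\partial_y. \tag{8}
$$

From here on, $\kappa$ denotes the value at the ridge. We take $\dot\kappa+\kappa^2u\ge0$, which means that the ridge moves at least as fast as its neighborhood.

Define $b=3\sigma k^2$ and $\mu=(1-\nu)/(1+\nu)$. Substitution in Eq. (6) gives

$$
\begin{aligned}
h_z+\kappa u\,y\,h_y={}&\left[\Omega_0-\frac{\kappa u}{2}-\frac{\mu b\kappa}{6}\right]h\\
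&-\frac k2(\dot\kappa+\kappa^2u)\,y^2h-\frac{u-b}{2k}\,h_{yy}.
\end{aligned}\tag{9}
$$

## 4. Results

### 4.1. Growth Rate on a Ridge

Equation (9) has exact solutions of the Gaussian beam type [17],

$$
h=B(z)\,e^{-k\ell y^2/2},\qquad \ell=\kappa-m(z). \tag{10}
$$

The terms proportional to $y^2$ give $\dot\ell=\dot\kappa+u(\kappa-\ell)^2-b\ell^2$. Thus $\dot\kappa$ cancels from the equation for $m$:

$$
\dot m=b\ell^2-um^2. \tag{11}
$$

The terms independent of $y$ give

$$
\frac{\dot B}{B}=\Omega_0-\frac\Delta2-\frac{\mu b\kappa}{6},\qquad \Delta=um+b\ell. \tag{12}
$$

Equation (9) also preserves the form of this Gaussian multiplied by a polynomial of degree $j$. The leading coefficient of the polynomial decays at the additional rate $j\Delta$.

As a check, a circular cylinder has $m=\kappa$. For $\sigma=0$, Eq. (12) then gives $uk-u\kappa/2$. This is the large-$kR$ expansion of the exact rate $u[kK_1(kR)/K_0(kR)-\kappa]$, where $K_0$ and $K_1$ are modified Bessel functions.

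Three properties follow without further approximation.

**Curvature always damps the disturbance.** At $m=0$ we have $\dot m>0$, and at $\ell=0$ we have $\dot\ell=\dot\kappa+\kappa^2u\ge0$. The interval $0\le m\le\kappa$ is therefore invariant, and solutions starting in it exist for all $z$. For these solutions,

$$
\kappa\min(u,b)\le\Delta\le\kappa\max(u,b). \tag{13}
$$

**The initial width is forgotten.** Two such solutions obey $d(m_1-m_2)/dz=-(\Delta_1+\Delta_2)(m_1-m_2)$.

**The damping can be integrated.** Put $Z=\sqrt b\,\ell+\sqrt u\,m$. Then Eq. (11) reads $\dot m=(\sqrt b\,\ell-\sqrt u\,m)Z$, and

$$
\Delta=\kappa\sqrt{bu}+(\sqrt b-\sqrt u)\,\frac{\dot m}{Z}. \tag{14}
$$

Differentiating $Z$ to eliminate $\dot m$ gives

$$
\Delta=\kappa\sqrt{bu}-\frac{\dot Z}{Z}+\frac{\sqrt b\,\dot\kappa+m\dot u/(2\sqrt u)}{Z}. \tag{15}
$$

The ratio $Z/\kappa$ lies between $\sqrt u$ and $\sqrt b$, and $Z\ge\sqrt u\,m$. The last term of Eq. (15) is therefore at most $\max(1,\sqrt{b/u})\,|\dot\kappa|/\kappa+|\dot u|/(2u)$ in magnitude. If $u$ and $\kappa$ vary as powers of $z$ and $b/u$ is bounded, the last two terms integrate to $O(\ln z)$.

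Apart from a factor bounded by powers of $z$, the disturbance therefore grows at the rate

$$
\boxed{\;\Omega=uk-\sigma k^3-\frac{k\sqrt{3\sigma u}}{2R}-\frac{\mu\sigma k^2}{2R}\;} \tag{16}
$$

This result needs only $w(z)$ and $R(z)$, and does not assume Eq. (1). The third term is the cost of confining the disturbance to the ridge. The fourth arises because a convex surface exchanges material more readily with its exterior than with its interior.

### 4.2. Sidebranch Amplitude and Spacing

For a fully developed fin, the ridge is a steady needle on the time scale $R/u$. Dimensional analysis gives $\Omega=(u/R)F(q)$ with $q=kR$, whatever the value of $\delta$. Using Eq. (1) and writing the age as $z\tau^5$, the gain is

$$
G(k,z)=\frac{3w}{R}\int_0^1\tau F(q\tau)\,d\tau. \tag{17}
$$

Since $w/R\propto z^{2/5}$, the powers of $z$ found in Ref. [4] survive. Their coefficients depend on $F$.

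With $r=\delta q=\sqrt{b/u}$, Eq. (16) becomes

$$
F=q\left(1-\frac{r^2}{3}\right)-\frac r2-\frac{\mu r^2}{6}. \tag{18}
$$

Section 4.3 shows that the next term is $O(1/q)$, so the expansion requires $q\gg\delta^{-1/2}$. This fails only for $\tau\lesssim\delta^{1/2}$. By assumption 3, that range supplies a fraction $O(\delta^{3/2})$ of Eq. (17).

Inserting Eq. (18) in Eq. (17), and setting $x=k/k_0$, gives

$$
\frac{G}{k_0w}=\left(1-\frac\delta2\right)x-\frac{x^3}{3}-\frac{\sqrt{15}}{24}\,\mu\delta\,x^2+O(\delta^{3/2}). \tag{19}
$$

The mean square amplitude is an integral of $e^{2G}$ over $k$, and at large $z$ it is dominated by the maximum of $G$. To first order in $\delta$, the height of the maximum is found by setting $x=1$, and its position is $x=1-(\tfrac14+\tfrac{\sqrt{15}}{24}\mu)\delta$. The leading large-$z$ amplitude and spacing are therefore

$$
\boxed{\;\ln A\simeq\frac23\left(\frac{w^3}{3\sigma z}\right)^{1/2}\left[1-\left(\frac34+\frac{\sqrt{15}}{16}\mu\right)\delta+O(\delta^{3/2})\right]} \tag{20}
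$$

$$
\boxed{\;\lambda\simeq2\pi\left(\frac{3\sigma z}{w}\right)^{1/2}\left[1+\left(\frac14+\frac{\sqrt{15}}{24}\mu\right)\delta+O(\delta^{3/2})\right]} \tag{21}
$$

For equal transport in the two phases ($\mu=0$), the brackets are $1-0.75\delta$ and $1+0.25\delta$. For solution growth ($\mu=1$), they are $1-0.992\delta$ and $1+0.411\delta$.

The calculation also gives the transverse structure, which Eq. (3) leaves undetermined. The steady solution of Eq. (11) is $\ell=\kappa/(1+r)$, so the early branches have the profile $\exp[-ky^2/(2R(1+r))]$. Since $\int\kappa\sqrt{bu}\,dz=\delta kw$, the profile with $j$ nodes is weaker by $\exp(-j\delta kw)$. This selects a single row of branches centered on each ridge.

### 4.3. Checks

**Next order.** For $\nu=0$ and uniform stiffness, Eq. (18) can be rederived and extended in parabolic coordinates $(\xi,\eta)$. Set $u=R=1$ and place the ridge at $\eta=1$. Let $\psi=h\sqrt{1+\xi^2}$ be the displacement along the direction in which the ridge advances. Apart from terms that contribute $O(q^{-2})$ to $F$, Eq. (6) is

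$$
F\psi=N\left[\frac{\psi}{1+\xi^2}-\frac{\delta^2}{3}\left(\frac{q^2\psi}{(1+\xi^2)^{1/2}}-\partial_\xi\frac{\psi_\xi}{(1+\xi^2)^{3/2}}\right)\right]-\partial_\xi\frac{\xi\psi}{1+\xi^2}, \tag{22}
$$

where $N=\sqrt{1+\xi^2}\,\Lambda_+$.

Put $X=\sqrt q\,\xi$, $\partial=\partial_X$ and $L=X^2-\partial^2$. The field equation separates and gives $N^2-\partial_\eta N=q^2\eta^2+qL$. At $\eta=1$,

$$
N=q+\frac{L+1}{2}-\frac{(L+1)(L+3)}{8q}+\cdots .
$$

At fixed $r$, the bracket in Eq. (22) is $(M_0+M_1/q+M_2/q^2+\cdots)\psi$, with

$$
M_0=1-\frac{r^2}{3},\quad M_1=\frac{r^2}{3}\partial^2-\Big(1-\frac{r^2}{6}\Big)X^2,\quad M_2=\Big(1-\frac{r^2}{8}\Big)X^4-\frac{r^2}{2}\,\partial X^2\partial .
$$

The full operator is then $qM_0+H_1+H_2/q+\cdots$, where

$$
\begin{aligned}
H_1&=-\tfrac12(1-r^2)\,\partial^2-X\partial-\tfrac12X^2-\tfrac12-\tfrac16r^2,\\
H_2&=M_2+\tfrac12(L+1)M_1-\tfrac18M_0(L+1)(L+3)+\partial X^3 .
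\end{aligned}
$$

The function $\psi_0=\exp[-X^2/(2(1+r))]$ is an eigenfunction of $H_1$ with eigenvalue $F_1=-r/2-r^2/6$. This confirms Eq. (18).

Direct differentiation gives $H_2\psi_0=(c_0+c_2X^2+c_4X^4)\psi_0$, with

$$
c_0=\frac{r(10+3r-2r^2-r^3)}{8(1+r)^2},\quad c_2=\frac{r^2(23+27r+11r^2+r^3)}{4(1+r)^3},\quad c_4=-\frac{r^2(5+4r+r^2)}{8(1+r)^4}.
$$

For a polynomial $p$, the operator $H_1-F_1$ sends $p\psi_0$ to $[-\tfrac12(1-r^2)p''-rXp']\psi_0$. Modulo the range of this operator, $X^2$ can be replaced by $\beta=(r^2-1)/(2r)$ and $X^4$ by $3\beta^2$. The next term in $F$ is therefore

$$
\frac{c_0+c_2\beta+3c_4\beta^2}{q}=\frac{4r^3+25r^2-4r-15}{32\,q}. \tag{23}
$$

In Eq. (17), this term adds $-0.130\delta^2$ to the bracket in Eq. (20). The shift of the maximum adds $0.254\delta^2$. The sum is $0.12\delta^2$, or about $0.02$ at $\delta=0.39$. We use it only to gauge the truncation error of the short-wave expansion, since the long-wave range has been bounded only to $O(\delta^{3/2})$.

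**Anisotropy.** For the usual cubic surface energy, the stiffness along the ridge varies across it as $g(1+\chi\kappa^2y^2)$, with $\chi=24\epsilon/g$. This adds $-\tfrac23\chi b\kappa^2$ to the right side of Eq. (11).

The identity $\Delta^2=bu\kappa^2+(b-u)(b\ell^2-um^2)$ then shows that, in the steady state, the term $r/2$ in Eq. (18) is multiplied by $[1+\tfrac23\chi(r^2-1)]^{1/2}$. To first order in $\chi$, the change in Eq. (20) is proportional to $\int_0^1\tau^2(\tfrac53\tau^2-1)\,d\tau=0$. The change in Eq. (21) is $O(\epsilon\delta)$. This is within the stated error, because selection gives $\epsilon\propto\delta^{8/7}$ at weak anisotropy [13].

**Long waves.** For $q\ll1$, the fin acts as a thin plate, and we can use Rice's method for crack fronts [18]. In polar coordinates about the edge, $c=I\varrho^{1/2}\cos(\vartheta/2)$. Displacing the edge by $he^{ik\zeta}$ adds the harmonic field

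$$
-\tfrac12hI\varrho^{-1/2}e^{-k\varrho}\cos(\vartheta/2)\,e^{ik\zeta}.
$$

Expanding $e^{-k\varrho}$ shows that $I$ changes by the fraction $kh/2$.

Matching to a parabolic ridge gives $I=u\sqrt{2R}$. If the ridge keeps its selected value of $uR^2$, as in needle network models [19], then $u\propto I^{4/3}$ and $F\to2q/3$. The growth rate is thus $O(uk)$ at both ends of the range excluded in Section 4.2, which supports assumption 3.

### 4.4. Comparison with Measurements

Equation (16) yields a test that contains no material constants. For any shape it gives

$$
G=k(w-J_1)-J_2k^2-\sigma k^3z,
$$

where $J_1=\int\sqrt{3\sigma u}\,dz/(2R)$ is positive and $J_2=\mu\sigma\int dz/(2R)$ is nonnegative. Eliminating $\sigma z$ by $\partial G/\partial k=0$ gives $G=\tfrac23k(w-J_1)-\tfrac13J_2k^2$ at the maximum. Hence

$$
G\lambda\le\frac{4\pi}{3}\,w,\qquad\text{or}\qquad P\equiv s\,\frac{\lambda}{\lambda_{\rm BT}}\le1, \tag{24}
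$$

where $s=G/G_{\rm BT}$. For the shape in Eq. (1), this ratio is constant and is the factor fitted in Ref. [9].

The flat-interface theory gives $P=1$ for every $\sigma^*$, $\nu$ and $g$. Equations (20) and (21) give $P=1-(\tfrac12+\tfrac{\sqrt{15}}{48}\mu)\delta$ to first order.

The values reported for ammonium chloride give $P=1.72\times5.05/6.1=1.42$. An error in $\sigma^*$ cancels from this product. Evaluating $\lambda_{\rm BT}$ for the narrower contour $w=\sqrt{2z}$ at $z=35.8$ still leaves $P=1.23$.

Table 1 compares the individual predictions. Neither $R$ nor $g$ was measured in Ref. [9], so we take $\sigma_2^*=\sigma^*=0.10$ and show two illustrative values of $g$.

The last column tests the local growth rate at the *measured* spacing, which does not depend on how that spacing was selected. For this column we use the contour $z=0.68\,w^{5/3}$ from Ref. [13], which gives $w=9.70$ and $u=0.194$ at $z=30$. With this contour, the amplitude fit of Ref. [9] reaches about $0.27$ at the reported position of the first branch, close to the threshold of $0.25$ used there. We have not reanalyzed the raw data.

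**Table 1.** Spacing, exponent factor and local growth rate for ammonium chloride. The spacings are scaled from $\lambda_{\rm BT}=6.1$. The measured growth rate is the slope of the published fit, evaluated with the contour above.

| | $\lambda$ | $s$ | $d\ln A/dz$ at $z=30$ |
|---|---|---|---|
| Measured [9] | 5.05 | 1.72 | 0.15 |
| Flat, $\nu=1$, $g=1$ (standard) | 6.1 | 1 | 0.05 |
| Flat, $\nu=0$, $g=1$ | 4.3 | 1.41 | 0.15 |
| Flat, $\nu=0$, $g=0.7$ | 3.6 | 1.69 | 0.17 |
| Ridge, $\nu=0$, $g=1$ | 5.0 | 0.87 | 0.08 |
| Ridge, $\nu=0$, $g=0.7$ | 4.1 | 1.15 | 0.12 |

For xenon, $\sigma_2^*=\sigma^*=0.02$ and $\nu=g=1$ give $\delta=0.245$. The exponent falls by 18% and the spacing rises by 6%. At the first branch, $z=17.5$ [8], the contour $w=(5z/3)^{3/5}$ gives $G_0=13.5$, so the predicted amplitude is reduced by a factor of about 12. A stiffness $g\approx0.7$ would cancel this reduction. The agreement reported for xenon may therefore involve two omitted effects of opposite sign.

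## 5. Discussion

We have calculated the early growth of sidebranches on a ridge of finite radius. The powers $z^{2/5}$ and $z^{1/5}$ of the Brener–Temkin theory are unchanged, but their coefficients have corrections of order $\sqrt{\sigma^*}$ that persist at large distances. For typical materials, these corrections lower the exponent by about 20–40%.

For ammonium chloride, allowing for the absence of diffusion in the solid and for the curvature of the ridge gives a spacing of about 4 to 5 tip radii, compared with the measured 5.05. The close agreement at $g=1$ may be partly accidental, since $R$ and $g$ are uncertain. At the measured spacing, the same two changes raise the local growth rate from about a third of the observed value to 50–80% of it.

The factor $s=1.72$ remains unexplained. A flat-interface model can match it by using a smaller effective stability constant, but then predicts too short a spacing. Equation (24) shows that this conflict holds for every choice of material constants, and that ridge curvature increases it. Within the linear noise theory, the excess must come from what the far-field exponent omits, such as the spectrum leaving the tip region, the algebraic prefactor, or the finite slope of the fin. None of these is necessarily small over the fitted range, $20\lesssim z\lesssim40$.

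The calculation has two main limitations. First, the dominance of the ridge mode is assumed, as it is in the earlier theory, and has not been proved. A numerical stability analysis of a two-dimensional needle with an added axial wavenumber would test this assumption and give $F(q)$ at finite $\delta$. Second, real fins are not fully developed where the first branches appear. In that region, Eqs. (11) and (12) should be integrated with a measured $R(z)$, which can be reconstructed from images taken at several azimuthal angles [13].
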